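\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cl}{cl}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Positroid envelopes and corners of plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every ordered matroid shares its decorated permutation with exactly one positroid, its positroid envelope. Quail and Rombach proved that every positroid is the envelope of the cycle matroid of a planar graph. We give a short inductive proof, whose only step, up to duality, is to draw one edge across a face. We also give a short proof of their theorem that a positroid is graphic exactly when it is the envelope of no other matroid.
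\end{abstract}

\maketitle

\section{Introduction}

Positroids index the cells of the totally nonnegative Grassmannian, and Postnikov showed that they correspond bijectively to decorated permutations~\cite{postnikov}. An arbitrary ordered matroid also has a decorated permutation, and the positroid with that permutation is its positroid envelope~\cite{kls}. Answering a question of Knutson, Quail and Rombach proved that every positroid is the envelope of a graphic matroid, and indeed of the cycle matroid of a connected planar graph~\cite[Theorem 3.3]{qr}. They went on to characterize the graphic positroids as those that are alone in their envelope classes~\cite[Theorem 4.3]{qr}. This work has since been extended to ternary positroids~\cite{quail} and applied to toric positroid varieties~\cite{mcneill}.

We give simpler proofs of both theorems. For the first, Quail and Rombach draw two graphs on a grid, prove that they are dual by matching the vertices of one with the faces of the other, and recover the permutation from greedy monotone subsequences. We instead insert the entries of a cycle one at a time, and keep track of a single vertex and a single face. Each new entry is drawn as a chord of that face, or as the corresponding chord in the dual graph. Planarity and $2$-connectivity are then automatic, and the permutation is checked by the exchange property. For the second theorem, the proof in~\cite{qr} uses canonical tree decompositions of positroids, the decorated permutations of $2$-sums, the series-parallel description of binary positroids, and Lucas's results on weak maps~\cite{lucas}. We replace these by one lemma, proved from a rank inequality and a Pl\"ucker relation. The separate result of~\cite{qr} on incidence matrices is not treated here.

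Several ingredients have precedents. We claim no novelty for the graphs themselves; see Example~\ref{ex}. Adding a chord and splitting a vertex are the two moves with which Bonichon, Bousquet-M\'elou, and Fusy generate plane bipolar orientations~\cite{bbf}. Oh computed the effect of deletion and contraction on the decorated permutation of a positroid~\cite{ohminors}, and Elizalde, Quail, and Rombach relate positroid minors to the removal of entries from cycle notation~\cite[Section 3.1]{eqr}. Lemma~\ref{lem:insert} is an elementary statement of this kind for arbitrary ordered matroids. The use of a crossing circuit and cocircuit in Lemma~\ref{lem:six} comes from the characterization of positroids by da Silva~\cite{dasilva} and by Ardila, Rinc\'on, and Williams~\cite{arw}, although we do not invoke that characterization.

Section~\ref{sec:prelims} fixes notation and states the background that we need. In Section~\ref{sec:construction}, we construct a planar graph for each decorated permutation. In Section~\ref{sec:graphic}, we derive the characterization of graphic positroids.

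\section{Definitions and tools}\label{sec:prelims}

This section recalls standard material on matroids and plane graphs in~\ref{sec:matroids}, on decorated permutations in~\ref{sec:perms}, and on positroid envelopes in~\ref{sec:envelopes}. The graph construction uses only~\ref{sec:matroids} and~\ref{sec:perms}.

\subsection{Matroids and plane graphs}\label{sec:matroids}

Our reference is~\cite{oxley}. A matroid $M$ has ground-set $E(M)$, bases $\B(M)$, rank function $r_M$, closure operator $\cl_M$, and dual $M^*$. The \emph{exchange property} states that
\[
c \in \cl_M(X \cup \{d\}) \setminus \cl_M(X)
\iff
d \in \cl_M(X \cup \{c\}) \setminus \cl_M(X).
\]
If $E(M)$ is the disjoint union of $X$, $Y$, and $\{c\}$, then $c$ belongs to exactly one of $\cl_M(X)$ and $\cl_{M^*}(Y)$.

Graphs may have loops and parallel edges. We write $M(G)$ for the cycle matroid of $G$, and call such matroids \emph{graphic}. They are realizable over every field and have no minor isomorphic to the rank-$2$ uniform matroid $U^2_4$. A graph is \emph{$2$-connected} if it is connected and loopless, with at least two edges and no cut vertex.

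We draw plane graphs on the sphere. If $G$ is a $2$-connected plane graph, then every face of $G$ is bounded by a cycle. Its dual $G^*$ is a $2$-connected plane graph on the same edge-set, and $M(G^*) = M(G)^*$. Duality interchanges vertices and faces, and preserves the cyclic sequence of edges around each of them.

\subsection{Decorated permutations}\label{sec:perms}

Place a totally ordered set $E = \{e_1 < \dots < e_n\}$ clockwise on a circle. The \emph{cyclic interval} $[a,b]$ consists of the elements met in moving clockwise from $a$ to $b$. A round bracket omits the endpoint next to it. An \emph{ordered matroid} is a matroid $M$ on a subset of $E$, and we abbreviate $\cl_M(X \cap E(M))$ to $\cl_M(X)$.

A \emph{decorated permutation} is a permutation in which each fixed point is marked either as a loop or as a coloop. The decorated permutation $\pi_M$ of an ordered matroid $M$ fixes the loops and coloops of $M$ and marks them accordingly. For distinct $c,d \in E(M)$, it is given by
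\begin{equation}\label{eq:perm}
\pi_M(c) = d \iff c \in \cl_M\big((c,d]\big) \setminus \cl_M\big((c,d)\big).
\end{equation}
We write $\pi_G$ for $\pi_{M(G)}$. Duality inverts the permutation; we include the short proof of this known fact.

\begin{lemma}[cf.\ Corollary 13 in~\cite{ohcomb}]\label{lem:dual}
For distinct $c,d \in E(M)$, we have $\pi_M(c) = d$ if and only if $\pi_{M^*}(d) = c$.
\end{lemma}

\begin{proof}
Taking complements, the right side of~\eqref{eq:perm} says that $c \in \cl_{M^*}([d,c)) \setminus \cl_{M^*}((d,c))$. By exchange, this is equivalent to $d \in \cl_{M^*}((d,c]) \setminus \cl_{M^*}((d,c))$.
\end{proof}

\subsection{Positroid envelopes and varieties}\label{sec:envelopes}

A \emph{positroid} is the ordered matroid of the columns of a real matrix of full row rank with no negative maximal minor. Let $\leq_i$ be the clockwise order on $E$ starting from $e_i$. Sets of equal size are compared under $\leq_i$ by sorting them and comparing term by term. A matroid $M$ on $E$ has a least basis $J_i(M)$ under $\leq_i$, which the greedy algorithm finds, and these $n$ bases form its \emph{Grassmann necklace}. For $d \neq e_i$, exchange shows that $\pi_M(e_i) = d$ exactly when $d \in J_{i+1}(M) \setminus J_i(M)$, with indices modulo $n$. Thus~\eqref{eq:perm} agrees with Postnikov's definition.

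\begin{thm}[Lemma 16.2 and Theorem 17.1 in~\cite{postnikov}; Theorem 8 in~\cite{ohschubert}]\label{thm:envelope}
The Grassmann necklace and the decorated permutation of a matroid on $E$ determine each other. Each decorated permutation of $E$ equals $\pi_P$ for exactly one positroid $P$. The bases of $P$ are the sets $B$ of size $r_P(E)$ with $J_i(P) \leq_i B$ for all $i$.
\end{thm}

The \emph{envelope class} of a positroid $P$ is $\Omega_P = \{M : \pi_M = \pi_P\}$, and $P$ is the \emph{positroid envelope} of each member~\cite{kls}. Every $M \in \Omega_P$ has the following properties.
\begin{itemize}
\item[(E1)] The ranks $r_M$ and $r_P$ agree on cyclic intervals, because $r_M([e_i,b]) = |J_i(M) \cap [e_i,b]|$.
\item[(E2)] We have $\B(M) \subseteq \B(P)$. If also $\B(M) \subseteq \B(P')$ for a positroid $P'$, then $\B(P) \subseteq \B(P')$, because $J_i(P') \leq_i J_i(M)$ for all $i$.
\end{itemize}

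A point $V$ of the Grassmannian $\Gr(k,\mathbb{F}^n)$ is the row space of a matrix, whose columns define a matroid $M_V$ on $E$. The \emph{matroid stratum} of $M$ is $S_M(\mathbb{F}) = \{V : M_V = M\}$. The \emph{open positroid variety} $\Pi^\circ_{\mathbb{F}}(P)$ is the union of the strata of the members of $\Omega_P$, and its Zariski closure is the \emph{positroid variety} $\Pi_{\mathbb{F}}(P)$. The next result is needed only for item (iv) of Theorem~\ref{thm:graphic}.

\begin{thm}[Corollary 5.12 in~\cite{kls}]\label{thm:variety}
For a positroid $P$, we have $\Pi_{\mathbb{R}}(P) = \{V : \B(M_V) \subseteq \B(P)\}$.
\end{thm}

\section{The graph construction}\label{sec:construction}

In this section, we realize every decorated permutation by a connected planar graph. Suppose that $\pi(a) = b$ and that $x$ is not in the domain of $\pi$. To \emph{insert $x$ between $a$ and $b$} is to replace $a \mapsto b$ by $a \mapsto x \mapsto b$, keeping all other values. We begin with a condition under which adding an element to a matroid has this effect.

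\begin{lemma}\label{lem:insert}
Let $N$ be an ordered matroid such that $M = N \setminus x$ has no loops or coloops. Suppose that $\pi_M(a) = b$ and $x \in (a,b)$. If $a \in \cl_N((a,x])$ and $x \in \cl_N((x,b])$, then $\pi_N$ is obtained from $\pi_M$ by inserting $x$ between $a$ and $b$.
\end{lemma}

\begin{proof}
All closures are taken in $N$. Let $Y = (a,b) \setminus \{x\}$. As $\pi_M(a) = b$, we have $a \notin \cl(Y)$. Since $a \in \cl(Y \cup \{x\})$, it follows that $x \notin \cl(Y)$. Both $(a,x)$ and $(x,b)$ lie in $Y$, so $\pi_N(a) = x$ and $\pi_N(x) = b$. By exchange, we also have $x \in \cl([a,x))$.

Now let $\pi_M(c) = d$ with $c \neq a$, and let $Z = (c,d) \setminus \{x\}$. Then $c \in \cl((c,d])$ and $c \notin \cl(Z)$. Suppose that $\pi_N(c) \neq d$, so that $c \in \cl((c,d))$. Then $x \in (c,d)$, and exchange gives
\[
x \in \cl(Z \cup \{c\}) \setminus \cl(Z).
\]
Each of $[a,x)$ and $(x,b]$ spans $x$, so $Z$ contains neither of them. This forces $c \in [a,x)$ and $d \in (x,b]$. As $c \neq a$, we get $Z \cup \{c\} \subseteq Y$, which contradicts $x \notin \cl(Y)$.
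\end{proof}

The next definition marks the place in a plane graph where a new edge will go. For $a \neq b$, we say that a sequence \emph{runs from $a$ to $b$} if it starts with $a$, ends with $b$, and is a subsequence of $[a,b]$ read clockwise.

\begin{defi}
Let $G$ be a $2$-connected plane graph with $E(G) \subseteq E$. An \emph{$(a,b)$-corner} of $G$ is a face $F$, together with a vertex $v$ on its boundary, such that
\begin{itemize}
\item[(i)] the edges met in going once around $F$, from $v$ back to $v$, run from $a$ to $b$; and
\item[(ii)] the edges met in going once around $v$, from $F$ back to $F$, run from $b$ to $a$.
\end{itemize}
In each condition, we may choose the direction of travel.
\end{defi}

Duality interchanges the two conditions, so an $(a,b)$-corner of $G$ is a $(b,a)$-corner of $G^*$.

\begin{lemma}\label{lem:chord}
Let $G$ be a $2$-connected plane graph with an $(a,b)$-corner and with $\pi_G(a) = b$. For every $x \in E \setminus E(G)$, there is a $2$-connected plane graph $H$, with an $(a,x)$-corner and an $(x,b)$-corner, such that $\pi_H$ is obtained from $\pi_G$ by inserting $x$ between $a$ and $b$.
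\end{lemma}

\begin{proof}
Either $x \in (a,b)$ or $x \in (b,a)$. By Lemma~\ref{lem:dual}, if $H$ satisfies the conclusion for $(G^*,b,a)$, then $H^*$ satisfies it for $(G,a,b)$. We may therefore assume that $x \in (a,b)$.

Let the corner consist of $F$ and $v$. Let $a = f_1,\dots,f_p = b$ be the edges around $F$, and let $b = g_1,\dots,g_q = a$ be the edges around $v$. There is an index $j < p$ with $x \in (f_j,f_{j+1})$. Let $u \neq v$ be the vertex reached from $v$ along $f_1,\dots,f_j$. We form $H$ by drawing the edge $x$ across $F$ from $v$ to $u$, as in Figure~\ref{fig:chord}. Then $H$ is plane and $2$-connected, and $F$ is divided into two faces $F_1$ and $F_2$. With $v$, these faces give the following sequences.
\[
\begin{array}{c|c|c}
 & \text{around the face} & \text{around } v \\ \hline
F_1 & f_1,\dots,f_j,x & x,g_1,\dots,g_q \\
F_2 & x,f_{j+1},\dots,f_p & g_1,\dots,g_q,x
\end{array}
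\]
Thus $F_1$ and $v$ form an $(a,x)$-corner, and $F_2$ and $v$ form an $(x,b)$-corner. In $M(H)$, the boundary of $F_1$ is a circuit showing that $a \in \cl((a,x])$, and the boundary of $F_2$ is a circuit showing that $x \in \cl((x,b])$. Lemma~\ref{lem:insert} now gives $\pi_H$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (v) at (0,0);
\coordinate (u) at (0,3);
\coordinate (l1) at (-1.9,0.9);
\coordinate (l2) at (-1.7,2.3);
\coordinate (r1) at (1.9,0.9);
\coordinate (r2) at (1.7,2.3);
\fill[black!7] (v)--(l1)--(l2)--(u)--(r2)--(r1)--cycle;
\draw[thick] (v)--(l1) node[pos=0.7,below left] {$a$};
\draw[thick] (v)--(r1) node[pos=0.7,below right] {$b$};
\draw[thick,dotted] (l1)--(l2);
\draw[thick,dotted] (r1)--(r2);
\draw[thick] (l2)--(u) node[midway,above left] {$f_j$};
\draw[thick] (u)--(r2) node[midway,above right] {$f_{j+1}$};
\draw[thick] (v)--(1,-0.8) node[right] {$g_2$};
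\draw[thick] (v)--(-1,-0.8) node[left] {$g_{q-1}$};
\node at (0,-0.8) {$\cdots$};
\draw[blue!60,line width=2pt] (v)--(u) node[midway,right,black] {$x$};
\node at (-1,1.55) {$F_1$};
\node at (1.1,1.55) {$F_2$};
\foreach \p in {v,u,l1,l2,r1,r2} {\fill (\p) circle (2.2pt);}
\node at (0,-0.33) {$v$};
\node at (0,3.3) {$u$};
\end{tikzpicture}
\caption{The edge $x$ divides an $(a,b)$-corner into an $(a,x)$-corner and an $(x,b)$-corner. In the dual graph, this move splits a vertex.}
\label{fig:chord}
\end{figure}

\begin{thm}[Quail and Rombach]\label{thm:main}
For every decorated permutation $\pi$ of $E$, there is a connected planar graph $G$ with edge-set $E$ and $\pi_G = \pi$. If $\pi$ is a single cycle of length at least two, then $G$ can be taken to be $2$-connected.
\end{thm}

\begin{proof}
First let $\pi$ be a cycle $(x_1,\dots,x_m,b)$ with $m \geq 1$. The plane graph formed by two parallel edges $x_1$ and $b$ has an $(x_1,b)$-corner, and its permutation interchanges $x_1$ and $b$. For $i = 2,\dots,m$ in turn, apply Lemma~\ref{lem:chord} at the $(x_{i-1},b)$-corner. This inserts $x_i$ between $x_{i-1}$ and $b$, and supplies an $(x_i,b)$-corner for the next step. We end with a $2$-connected plane graph whose permutation is $\pi$.

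For general $\pi$, take such a graph for each cycle of length at least two. For each fixed point, take a single loop or a single non-loop edge, according to its mark. Choose a vertex in each of these graphs and identify the chosen vertices. The resulting graph $G$ is connected and planar, and $M(G)$ is the direct sum of the cycle matroids of the pieces. Closure in a direct sum is computed in each summand separately, so~\eqref{eq:perm} gives $\pi_G = \pi$.
\end{proof}

Taking $\pi = \pi_P$, and recalling that graphic matroids are realizable over every field, we obtain the following.

\begin{cor}\label{cor:class}
For every positroid $P$, the class $\Omega_P$ contains a graphic matroid $M$. For every field $\mathbb{F}$, the stratum $S_M(\mathbb{F})$ is a non-empty subset of $\Pi^\circ_{\mathbb{F}}(P)$.
\end{cor}

\begin{example}\label{ex}
For $\pi = (3,2,5,4,6,7,1,8)$, the successive $(x_i,8)$-corners are as follows.
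\[
\begin{array}{c|l|l|l}
x_i & \text{move} & \text{around the face} & \text{around the vertex} \\ \hline
3 & \text{start} & 3,8 & 8,3 \\
2 & \text{split} & 2,3,8 & 8,2 \\
5 & \text{chord} & 5,8 & 8,2,5 \\
4 & \text{split} & 4,5,8 & 8,2,4 \\
6 & \text{chord} & 6,8 & 8,2,4,6 \\
7 & \text{chord} & 7,8 & 8,2,4,6,7 \\
1 & \text{split} & 1,7,8 & 8,1
\end{array}
\]
The five vertices of the final graph meet the edge-sets $\{3,5,6,7,8\}$, $\{2,3\}$, $\{4,5\}$, $\{1,2,4,6,7\}$, and $\{1,8\}$. This is the graph that the grid construction produces in~\cite[Example 3.2]{qr}.
\end{example}

\section{Graphic positroids and their envelope classes}\label{sec:graphic}

In this section, we show that a positroid is graphic exactly when its envelope class has one member. Corollary~\ref{cor:class} gives one direction, and the following lemma gives the other.

\begin{lemma}\label{lem:six}
Let $P$ be a positroid on $E$ with $\Omega_P \neq \{P\}$. Then there are disjoint sets $X,T \subseteq E$, with $|T| = 4$, such that $X \cup \{s,t\} \in \B(P)$ for all distinct $s,t \in T$.
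\end{lemma}

\begin{proof}
Let $M \in \Omega_P$ with $M \neq P$. By (E2), we have $r_M \leq r_P$, and some set $W$ is \emph{deficient}, meaning that $r_M(W) < r_P(W)$. Call the maximal cyclic intervals contained in a set its \emph{arcs}, and choose a deficient $W$ with as few arcs as possible. By (E1), it has at least two.

Divide the arcs of $W$ in any way into two non-empty families, with unions $W_1$ and $W_2$. Neither union is deficient, so
\[
r_M(W) < r_P(W) \leq r_P(W_1) + r_P(W_2) = r_M(W_1) + r_M(W_2).
\]
Hence some circuit of $M$ contained in $W$ meets both $W_1$ and $W_2$. A non-empty proper subset $U$ of $E$ has as many arcs as its complement, and
\[
r_{P^*}(E \setminus U) - r_{M^*}(E \setminus U) = r_P(U) - r_M(U).
\]
The same argument therefore applies to $E \setminus W$ in $M^*$ and $P^*$. That is, however the arcs of $E \setminus W$ are divided into two non-empty families, some cocircuit of $M$ contained in $E \setminus W$ meets both unions.

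Choose a circuit $C \subseteq W$ with elements $a$ and $c$ in different arcs of $W$. Each arc of $E \setminus W$ lies in $(a,c)$ or in $(c,a)$, and both cases occur. So some cocircuit $D \subseteq E \setminus W$ has elements $b \in (a,c)$ and $d \in (c,a)$. The hyperplane $E \setminus D$ of $M$ contains $C$. Extend $C \setminus \{c\}$ to a basis $X \cup \{a\}$ of this hyperplane, where $a \notin X$. As $C$ is a circuit, $X \cup \{c\}$ is another basis of the hyperplane. Adding $b$ or $d$ to either one gives a basis of $M$, and hence of $P$.

Realize $P$ by a matrix with nonnegative maximal minors, and let $\Delta_{st}$ be the minor on the columns $X \cup \{s,t\}$, taken in increasing order. Since $a,b,c,d$ occur in this cyclic order, the three-term Pl\"ucker relation reads
\[
\Delta_{ac}\Delta_{bd} = \Delta_{ab}\Delta_{cd} + \Delta_{ad}\Delta_{bc}.
\]
The four minors on the right are positive, so the two on the left are nonzero. We take $T = \{a,b,c,d\}$.
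\end{proof}

A matroid with the six bases in Lemma~\ref{lem:six} is not graphic, because contracting $X$ and restricting to $T$ leaves $U^2_4$.

\begin{thm}[Quail and Rombach]\label{thm:graphic}
For a positroid $P$, the four conditions below are equivalent:
\begin{itemize}
\item[(i)] $P$ is graphic;
\item[(ii)] $\Omega_P = \{P\}$;
\item[(iii)] $\Pi^\circ_{\mathbb{F}}(P) = S_P(\mathbb{F})$ over every field $\mathbb{F}$;
\item[(iv)] $\Pi_{\mathbb{R}}(P)$ is a disjoint union of strata of graphic matroids.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{lem:six} shows that (i) implies (ii), and (ii) implies (iii) by definition. If (iii) holds, then by Corollary~\ref{cor:class} the stratum $S_P(\mathbb{R})$ meets the stratum of a graphic matroid. Distinct strata are disjoint, so (i) follows. In the same way (iv) implies (i), since $S_P(\mathbb{R})$ is a non-empty subset of $\Pi_{\mathbb{R}}(P)$.

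Finally, assume (i). By Theorem~\ref{thm:variety}, $\Pi_{\mathbb{R}}(P)$ is the disjoint union of the strata $S_M(\mathbb{R})$ with $\B(M) \subseteq \B(P)$. Let $Q$ be the positroid envelope of such an $M$. By (E2), we have $\B(Q) \subseteq \B(P)$. As $P$ is graphic, $Q$ cannot have six bases as in Lemma~\ref{lem:six}. So $M$ is the only member of $\Omega_Q$, and it is graphic by Corollary~\ref{cor:class}. This proves (iv).
\end{proof}

\end{document}
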